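# Minimum spanning k-connected subdigraphs of tournaments: an exact algorithm, hardness, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of finding a k-strong spanning subdigraph with the fewest arcs in a tournament. The problem can be solved exactly in time f(k)·n^{O(1)}, even in semicomplete digraphs, and it is NP-hard when k is part of the input. The algorithm also works for arc-connectivity. We also disprove, for every k ≥ 5, the 2004 conjecture of Bang-Jensen, Huang and Yeo that the optimum for arc-connectivity is determined by degree constraints alone.

## 1. Introduction

Digraphs have no loops or parallel arcs unless stated otherwise. A digraph is *semicomplete* if every two vertices are joined by at least one arc. It is *k-strong* if it has more than k vertices and stays strongly connected after deleting fewer than k vertices. It is *k-arc-strong* if it stays strongly connected after deleting fewer than k arcs. We write e(X,Y) for the number of arcs with tail in X and head in Y, and X ⇒ Y if all arcs from X to Y are present.

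### Previous work

How few arcs can a k-strong or k-arc-strong spanning subdigraph of a given n-vertex tournament have? For k = 1 the answer is n, by Camion's theorem, and a Hamilton cycle can be found in polynomial time. For k ≥ 2 the known results are approximate.

- Bang-Jensen, Huang and Yeo [1] proved the upper bound kn + 136k² for arc-connectivity. They showed that kn + k(k−1)/2 arcs may be needed.
- Kang, Kim, Kim and Suh [6] proved the bound kn + 750k² log₂(k+1) for vertex-connectivity.
- Kang [5] improved this to kn + 800k², for both kinds of connectivity and all semicomplete digraphs. His proof gives a polynomial algorithm with additive error O(k²).
- A result of Zhou, Bang-Jensen and Gao [9] gives kn + 8k² − 10k for arc-connectivity when n is large in terms of k.

Kang, Kim, Kim and Suh [6] record that it is unknown whether the vertex problem can be solved exactly in polynomial time on tournaments for k ≥ 2. To my knowledge, neither such an algorithm for any k ≥ 2 nor a hardness result has appeared since.

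For a k-arc-strong tournament T, let β_k(T) be the least number of arcs in a k-arc-strong spanning subdigraph. Let α_k(T) be the least number of arcs in a spanning subdigraph with all in- and out-degrees at least k. Bang-Jensen, Huang and Yeo conjectured that α_k(T) = β_k(T), and that an optimal subdigraph can be found in polynomial time ([1]; see also [7, §11]).

### New results

**Theorem 1.** There is a computable function f such that a minimum k-strong spanning subdigraph of a k-strong semicomplete digraph on n vertices can be found in time f(k)·n^{O(1)}. The same holds with "k-arc-strong" in place of "k-strong".

**Theorem 2.** Given k, τ and a k-strong tournament T, it is NP-complete to decide whether T has a k-strong spanning subdigraph with at most τ arcs.

**Theorem 3.** For every k ≥ 5 there is a k-arc-strong tournament T on 5k + 5 vertices with β_k(T) > α_k(T).

Theorems 1 and 2 settle the problem from [6], both for fixed k and for unbounded k. Theorem 3 refutes the first conjecture of [1], and Theorem 1 proves the second for every fixed k. The arc problem with k as part of the input remains open.

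Theorem 1 rests on a structural result. In Sections 2–5 we fix k ≥ 2 and one of two *modes*: "k-connected" means k-strong in the vertex mode and k-arc-strong in the arc mode. A *solution* for T is a k-connected spanning subdigraph D. Its *excess* is |E(D)| − k|V(T)|.

Following Fradkin and Seymour [3], an *r-triple* consists of disjoint r-sets A, B, C with A ⇒ B ⇒ C and a perfect matching from C to A. Call it *ordered* if B is listed so that each vertex dominates all later ones. Put

$$g=800k^2,\quad \Delta=k+g,\quad c=8k\Delta^2,\quad t=5c\Delta,\quad m=4kt,$$
$$s_0=c+m+2g+2,\quad \mu=10s_0\Delta,\quad N=3t\mu,\quad r=10\mu N.$$

**Theorem 4.** Given a semicomplete digraph T with an ordered r-triple, one can find in polynomial time a vertex v with the following property. For every ε ≤ g, T has a solution of excess ε if and only if T − v has one. Solutions can be converted in both directions in polynomial time.

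To prove this, we merge most of B into one artificial vertex. We then rearrange the solution until that vertex has only a bounded number of arcs, all coming from A or going to C. Finally we rebuild the merged part, with or without v.

### Tools

By Menger's theorem, a digraph on at least two vertices is k-connected if and only if

$$|S|+e(X,Y)\ge k\quad\text{for all partitions }V=X\cup S\cup Y\text{ with }X,Y\neq\emptyset, \tag{1}$$

where S = ∅ is required in the arc mode. We also use three published results.

**Theorem A** (Kang [5, Corollary 1.4]). In either mode, every k-connected semicomplete digraph has a solution of excess at most 800k².

An ordering of V(T) has *width* at most w if every initial segment contains at most w vertices with an out-neighbour outside that segment.

**Theorem B** (Fomin and Pilipczuk [2, Theorem 1 and Lemma 2], building on [3]). There is a computable function φ such that, given a semicomplete digraph T and an integer p, one can find in time φ(p)·n^{O(1)} either a p-triple or an ordering of width at most φ(p).

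Their algorithm outputs a directed path decomposition. Listing the vertices by their first bag gives the ordering.

**Theorem C** (Puleo [8]). Given a bipartite graph with classes X, Y and a set X₀ ⊆ X, it is NP-hard to decide whether there are two edge-disjoint matchings, one saturating X and the other saturating X₀.

The strategy of deleting an irrelevant vertex from a triple comes from [2], and the counting in Lemma 8 is modelled on that work. We also use the ideas of splitting off (Lovász, Mader), uncrossing pairs of sets (Frank and Jordán [4]), and inserting a vertex into a path of a tournament (Rédei).

## 2. Frames

Fix a semicomplete digraph T and an integer ε with 0 ≤ ε ≤ g. Let h be a new vertex and let U ⊆ V(T). Consider a loopless directed multigraph H on U ∪ {h} such that H − h is a subdigraph of T. The arcs of H − h are *real*. An arc uh is an *out-slot* at u, and an arc hu is an *in-slot* at u. Slots may be parallel.

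A *biset* is a pair (X,Z) with ∅ ≠ X ⊆ Z ⊆ U, where Z = X is required in the arc mode. Let ξ be the indicator function of X and ω that of (U ∪ {h}) ∖ Z. Define

$$\rho^+(X,Z)=|Z\setminus X|+\sum_{ab\in E(H)}\xi(a)\omega(b),\qquad \rho^-(X,Z)=|Z\setminus X|+\sum_{ab\in E(H)}\omega(a)\xi(b).$$

The arcs counted by the two sums *leave* and *enter* the biset, respectively. We call H a *frame on U* if

- **(F1)** ρ⁺ ≥ k and ρ⁻ ≥ k on all bisets;
- **(F2)** $\sum_{u\in U}(d^+(u)-k)=\sum_{u\in U}(d^-(u)-k)=\varepsilon$.

In a frame, all in- and out-degrees in U lie between k and Δ, and d⁺(h) = d⁻(h). The positive values of d⁺ − d⁻ sum to at most g. Hence the numbers of arcs entering and leaving any vertex set differ by at most g.

A biset is *out-tight* if ρ⁺ = k, *in-tight* if ρ⁻ = k, and *tight* if either holds. When X ∩ X′ ≠ ∅, a term-by-term comparison gives

$$\rho^\pm(X\cap X',Z\cap Z')+\rho^\pm(X\cup X',Z\cup Z')\le \rho^\pm(X,Z)+\rho^\pm(X',Z').$$

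So, under (F1), the intersection and union of two such out-tight bisets are out-tight. The same holds for in-tight bisets.

The *zone* Γ(z) of z ∈ U consists of z, its H-neighbours in U, and all of Z for every tight biset (X,Z) with z ∈ Z. Note that y ∈ Γ(z) if and only if z ∈ Γ(y).

**Lemma 5.** In a frame, at most c arcs leave Γ(z) and at most c arcs enter it.

*Proof.* If (X,Z) is out-tight and z ∈ Z, then X contains z or an H-in-neighbour of z. Otherwise ρ⁺(X, Z − z) = k − 1. Each vertex lies in the inner set X of at most one maximal out-tight biset. So the out-tight contribution to Γ(z) is the union of the sets Z of at most Δ + 1 out-tight bisets.

At most (k − |Z∖X|) + Δ|Z∖X| ≤ kΔ arcs leave each such Z, so at most kΔ + g enter it. The in-tight case is symmetric. Including z and its neighbours, the total in either direction is at most 2(Δ+1)(kΔ+g) + (2Δ+1)Δ ≤ c. ∎

**Lemma 6.** Each of the following operations turns a frame into a frame.

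1. **Cutting.** Replace a real arc xy by xh and hy. This enlarges no zone.
2. **Joining.** Replace slots xh and hy by xy, where xy ∈ E(T) and y ∉ Γ(x).
3. **Inserting.** Replace pq, hz and zh by pz and zq, where p, q ∉ Γ(z) and the new real arcs belong to T. One of p, q may be h.
4. **Adding a fresh vertex.** Add a vertex z ∈ V(T)∖U with k in-slots and k out-slots. Then Γ(z) = {z}.

*Proof.* All four operations preserve (F2). For (F1) it suffices, by symmetry, to consider ρ⁺.

Cutting decreases no value of ρ⁺, so it creates no tight biset. Joining decreases ρ⁺(X,Z) only if x, y ∈ Z, and then by one. Such a biset was not tight.

Inserting changes ρ⁺(X,Z) by

$$\xi(p)\omega(z)+\xi(z)\omega(q)-\xi(p)\omega(q)-\xi(z).$$

This is nonnegative if z ∉ Z. If z ∈ Z, it equals −ξ(p)ω(q) − ξ(z)(1 − ω(q)), which is at least −1 and is zero when p, q ∉ Z. If the biset is tight and z ∈ Z, then indeed p, q ∉ Z.

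Finally, let z be fresh. If z ∈ Z∖X, then ρ⁺(X,Z) = ρ⁺(X, Z − z) + 1. If z ∈ X ≠ {z}, then ρ⁺(X,Z) = k + ρ⁺(X − z, Z − z). If X = {z}, then ρ⁺(X,Z) = k + |Z| − 1. This proves both assertions in 4. ∎

A *chain* is a directed cycle of H through h. It is *trivial* if it has the form hzh. A *family* is a set of arc-disjoint chains. Each z ∈ U lies on at most Δ chains of a family. By Lemma 5, at most c chains of a family meet Γ(z).

To *open* some vertices of a chain means to cut all real arcs of the chain incident with them. Each opened vertex then has its own trivial chain.

A vertex is *s-rich* for a family 𝒫 if it has T-out-neighbours on at least s chains of 𝒫 and T-in-neighbours on at least s chains of 𝒫. A chain of 𝒫 is *s-good* if all its vertices other than h are s-rich.

**Lemma 7.** Let 𝒫 be a family in a frame.

(a) At most 4sΔ chains of 𝒫 are not s-good.

(b) If 𝒫 is maximal, the remaining arcs decompose into cycles avoiding h and at most g paths. In particular, at most g in-slots and g out-slots lie outside 𝒫.

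*Proof.* (a) Suppose more than 2sΔ chains contain a vertex with out-neighbours on fewer than s chains. We can greedily select 2s + 1 distinct such vertices from distinct chains. One of them dominates s of the others, a contradiction. In-neighbours are symmetric.

(b) Removing cycles does not change d⁺ − d⁻. So the remaining arcs decompose into cycles and at most g paths. By maximality, none of these cycles contains h. ∎

## 3. Choosing v and rearranging frames

Let (A,B,C) be an ordered r-triple in T. Partition V(T)∖B into V_A ⊇ A and V_C ⊇ C so that vertices of V_A have at least r/2 out-neighbours in B, and vertices of V_C have at least r/2 in-neighbours in B.

Call u ∈ V_C *near* if T has a matching of size μ from N⁺_T(u) ∩ V_C to B. Call w ∈ V_A *near* if T has a matching of size μ from B to N⁻_T(w) ∩ V_A.

**Lemma 8.** There is B′ ⊆ B with |B∖B′| ≤ 4μN such that

- every u ∈ V_C with between 1 and N − 1 out-neighbours in B′ is near;
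- every w ∈ V_A with between 1 and N − 1 in-neighbours in B′ is near.

*Proof.* Start with B′ = B. While some vertex violates a condition, delete its out-neighbours or in-neighbours, respectively, from B′.

At each step of the first kind, record an arc from u to a deleted vertex. These arcs form a matching. If there were 2μ + 1 of them, one tail would dominate μ other tails and so would be near. Thus there are at most 2μ steps of the first kind, and similarly of the second. ∎

**Let v be any vertex of B′.** Define

$$\mathcal O=B\cup\{z:|N_T^+(z)\cap B'|\ge N\},\qquad \mathcal I=B\cup\{z:|N_T^-(z)\cap B'|\ge N\}.$$

Since r/2 − 4μN ≥ N, we have V_A ⊆ 𝒪 and V_C ⊆ ℐ. In particular 𝒪 ∪ ℐ = V(T).

Out-slots at vertices of 𝒪 and in-slots at vertices of ℐ are *legal*. All other slots are *illegal*. A *rearrangement* of a frame is a frame on the same set in which no vertex has more illegal slots than before.

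**Lemma 9 (absorption).** Let a family be partitioned into 𝒫 and 𝓛, where 𝓛 consists of trivial chains at vertices that are (c+1)-rich for 𝒫. Then the members of 𝓛 can be inserted one by one into chains of 𝒫, so that every slot of 𝓛 that survives is legal. The chains of 𝒫 keep their old vertices in order, and arcs outside 𝒫 ∪ 𝓛 are unchanged.

*Proof.* Take hzh ∈ 𝓛 and suppose z ∈ ℐ. Some chain of 𝒫 avoids Γ(z) and contains a T-out-neighbour of z. Let q be the first such out-neighbour after h, and let p precede q on the chain. Either p = h or pz ∈ E(T). Insert z into pq by Lemma 6. A slot of hzh survives only if p = h, and then it is the legal slot hz.

If z ∈ 𝒪, use the last in-neighbour instead. Chains of 𝒫 only gain vertices, so richness is preserved and we can continue. ∎

**Lemma 10 (trimming).** Let 𝒬 be a possibly empty family in a frame H, each of whose chains visits C and later A before returning to h. For some integer j ≥ 0 with |𝒬| − t ≤ j ≤ |𝒬|, there is a rearrangement of H whose slots consist of

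- j out-slots at vertices of A and j in-slots at vertices of C;
- at most t further out-slots and at most t further in-slots.

*Proof.* Mark the chains of 𝒬 and extend 𝒬 to a maximal family 𝒫. While |𝒫| > 4(c+2)Δ, choose a (c+2)-good chain P by Lemma 7(a) and remove it from 𝒫.

If P is unmarked, open all its vertices. If P is marked, choose x ∈ C and a later y ∈ A on it. Open the vertices before x and after y, and set aside the resulting chain hx…yh. In both cases, absorb the opened vertices into 𝒫 by Lemma 9. Marked chains still visit C and later A.

At the end, every slot lies on a set-aside chain, lies on one of at most 4(c+2)Δ remaining chains, or was outside the original maximal family. The result follows from Lemma 7(b), since 4(c+2)Δ + g ≤ t. ∎

The next lemma routes chains through prescribed arcs.

**Lemma 11 (installation).** Let H be a frame on U. Let M be a matching in T[U] of size at least μ − 1, with tails in ℐ and heads in 𝒪. Then some rearrangement of H has a family of m chains, each containing an arc of M.

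*Proof.* Partition U into U₁ ⊆ ℐ and U₂ ⊆ 𝒪 so that M goes from U₁ to U₂. Call the arcs from U₁ to U₂ *crossing*.

Cut every arc from U₂ to U₁. This creates only legal slots. Now a chain has at most one crossing arc, a path has at most two, and a cycle avoiding h has none. Take a maximal family 𝒫. By Lemma 7(b), all but at most 2g crossing arcs lie on distinct chains of 𝒫. So we are done if H contains at least m + 2g arcs of M.

Otherwise we find a rearrangement containing one more arc of M, and then repeat the whole argument.

At most 2g + 4s₀Δ crossing arcs of H fail to lie on an s₀-good chain. Since

$$\mu-1>m+2g+2(2g+4s_0\Delta),$$

there is xy ∈ M∖E(H) such that every crossing arc of H at x or y lies on an s₀-good chain.

*Making room for xy.* We claim that x has an out-arc e = xx′ in H such that ρ⁺ ≥ k on all bisets of H + xy − e. Otherwise, each out-arc of x in H leaves an out-tight biset of H + xy. The intersection (X,Z) of these bisets is out-tight, and all these arcs leave it. There are at least k of them, so Z = X and no other arc leaves X. In particular y ∈ X. Since no arc goes from U₂ to U₁, no arc leaves the nonempty set X ∩ U₂. This contradicts (F1).

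Hence H₂ = H + xy − e + hx′ satisfies (F1). It still has no arc from U₂ to U₁. Apply the symmetric argument to H₂ and the in-arcs of y other than xy. It gives an arc f = y′y of H such that

$$H_3=H+xy-e-f+hx'+y'h$$

satisfies (F1). Here x′ or y′ may equal h, and loops at h are omitted. Degrees in U are as in H, so H₃ is a frame. Neither e nor f belongs to M, because M is a matching.

*Removing new illegal slots.* The slot hx′ can be illegal only if e is crossing, and y′h only if f is crossing. Construct H₄ from H as follows.

- Cut e and f if they are real.
- If e is crossing, open all vertices after e on its chain. They lie in U₂.
- If f is crossing, open all vertices before f on its chain. They lie in U₁.
- Replace the slot xh arising from e and the slot hy arising from f by xy.

Then H₄ is obtained from H₃ by cutting arcs, none of them in M. So it is a frame.

The last step may destroy a trivial chain at x or at y. What remains of it is an in-slot at x or an out-slot at y, which is legal. Therefore every new illegal slot lies on a surviving trivial chain at an opened vertex.

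The opened vertices were s₀-rich for 𝒫. Discard from 𝒫 the at most m + 2g + 1 chains that contained e, f or an arc of M. The opened vertices are (c+1)-rich for the remaining family, so Lemma 9 absorbs their surviving trivial chains. The result is a rearrangement of H that contains xy and all arcs of M ∩ E(H). ∎

## 4. Proof of Theorem 4

Let T₀, T₁ ∈ {T, T − v}, and let D₀ be a solution for T₀ of excess ε ≤ g. We construct a solution for T₁ of excess ε.

### Step 1. A frame with few slots

In D₀, identify all vertices of B′ ∩ V(T₀) into h and delete loops. By (1), the result satisfies (F1) on U = V(T)∖B′. Both sums in (F2) are at most ε. Add out-slots at a vertex of A and in-slots at a vertex of C until both equal ε.

An illegal out-slot is at a vertex of V_C with between 1 and N − 1 out-neighbours in B′. By Lemma 8 this vertex is near. Likewise, every illegal in-slot is at a near vertex of V_A.

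Apply Lemma 10 with 𝒬 = ∅. There are now at most 2t slots, and every illegal slot is still at a near vertex.

### Step 2. Eliminating illegal slots

Suppose u has an illegal out-slot. Take a matching of size μ from N⁺_T(u) ∩ V_C to B, and discard its arc at v if there is one. Add as fresh vertices all its heads that are not yet in U. Their slots are legal.

Lemma 11 gives a rearrangement with a family 𝒫 of m chains, each containing a T-out-neighbour of u. If u no longer has an out-slot, this round is over.

Otherwise, since m > c + 4(c+3)Δ, some (c+3)-good chain P ∈ 𝒫 avoids Γ(u). Let z be a T-out-neighbour of u on P. Open the vertices of P before z. Zones have not grown, so we can join an out-slot uh with hz. Discard from 𝒫 the chain P and the chain, if any, that contained this out-slot. Absorb the opened vertices into the remaining chains by Lemma 9.

Illegal in-slots are treated symmetrically. Each round reduces the number of illegal slots. After at most 2t rounds all slots are legal. We have added at most 2tμ vertices of B′ to U, and v is not among them.

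### Step 3. Moving all slots to A and C

Apply Lemma 11 to the matching from C to A. Then apply Lemma 10 to the resulting family of m chains. Call the j out-slots at A and the j in-slots at C *standard*, so m − t ≤ j ≤ m. There are at most 2t other slots, all legal, and we eliminate them one by one.

By Lemma 5, a zone contains at most c slots of each direction. So, as long as more than c standard slots of each direction remain, any slot at a vertex of B can be joined with a standard slot of the opposite direction. Here we use A ⇒ B ⇒ C.

Now consider a non-standard out-slot at z ∉ B. The vertex z has at least N > 2tμ + 2t + 1 out-neighbours in B′, so it has one, say b, outside U ∪ {v}. Add b as a fresh vertex and join zh with hb. Then join the remaining slots at b with standard slots. Non-standard in-slots are symmetric.

This uses at most 2kt standard slots of each direction, and m − t − 2kt > c + k², so the process can be completed. We obtain a frame with J out-slots, all at A, and J in-slots, all at C, where

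$$c+k^2<J\le m.$$

From now on, U denotes the vertex set of this frame without h.

### Step 4. Replacing h

The set V(T₁)∖U is contained in B′. List it as b₁, …, b_L in the order of B. Put

$$q=J-\binom k2\ge k,\qquad \Lambda=\{1,\dots,k-1,q\},\qquad \lambda_i=|\{\delta\in\Lambda:\delta\ge i\}|.$$

Then λ₁ + … + λ_q = J, and λ_i = 1 for k ≤ i ≤ q. Also L ≥ |B′| − N ≥ 2(k+1)q. Call b₁, …, b_q the *entries* and b_{L−q+1}, …, b_L the *exits*.

For i = 1, …, q in turn, add b_i as a fresh vertex and join λ_i standard out-slots with in-slots at b_i. For i < k this is possible because more than c standard out-slots remain. For i ≥ k we need only one join, and any standard out-slot works because Γ(b_i) = {b_i}. Symmetrically, add each exit b_{L+1−i} and join λ_i of its out-slots with standard in-slots.

In the resulting frame H′, all slots are at entries and exits. Let D be the spanning subdigraph of T₁ consisting of the real arcs of H′ and all arcs

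$$b_ib_{i+\delta}\qquad(\delta\in\Lambda,\ i+\delta\le L).$$

Each b_i has in- and out-degree k in D, and the vertices of U have the same degrees as in H′. So D has excess ε.

It remains to prove that D is k-connected. Let F be a set of fewer than k vertices or arcs, according to the mode. Every vertex of D − F has an in-neighbour and an out-neighbour in D − F.

Between the entries and the exits there are k disjoint blocks of 2q consecutive vertices. One of them, say b_{p+1}, …, b_{p+2q}, contains no vertex of F and no tail of an arc of F. Put b* = b_{p+q}.

Start at any entry in D − F and keep following out-arcs of D − F. The index rises by at most q at each step, so the walk meets {b_{p+1}, …, b_{p+q}}. From there we can reach b*, because 1 ∈ Λ. Symmetrically, b* reaches every exit in D − F.

Next take z ∈ U∖F, and let X be the set of vertices reachable from z in (H′ − h) − F. Apply (F1) to (X, X ∪ (F ∩ V(H′))) in the vertex mode, and to (X,X) in the arc mode. Since |F| < k, some vertex of X has an out-slot, so X ⊄ U. Only entries receive real arcs leaving U. Hence z reaches an entry, and therefore b*.

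Finally, D[{b₁, …, b_L}] is acyclic, so every b_i in D − F reaches U∖F. Thus every vertex of D − F reaches b*. By symmetry, b* reaches every vertex. So D is a solution for T₁.

All the steps take polynomial time. In particular, zones can be found by minimum-cut computations. ∎

## 5. Proof of Theorem 1

**Lemma 12.** Given a k-connected semicomplete digraph T and an ordering v₁, …, v_n of width at most w, a minimum solution can be found in time f(k,w)·n^{O(1)} for a computable f.

*Proof.* Let V_i = {v₁, …, v_i}. Let S_i be the set of its at most w vertices with an out-neighbour outside V_i. Since T is semicomplete,

$$V(T)\setminus V_i\ \Rightarrow\ V_i\setminus S_i. \tag{2}$$

By Theorem A, a minimum solution has all degrees at most Δ. At most wΔ of its arcs leave V_i, and at most wΔ + g enter it.

An *i-piece* is a spanning subdigraph of T[V_i] together with a list of at most 2wΔ + g *stubs*. A stub is a half-arc entering a vertex of V_i or leaving a vertex of S_i. Every minimum solution restricts to an i-piece.

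Consider a partition V_i = X ∪ S ∪ Y, with S = ∅ in the arc mode. Its *pattern* records which part contains the vertex of each stub, and which of X and Y are empty. The *type* of a piece records:

- the direction of each stub, and its vertex if that vertex is in S_i;
- which stubs share a vertex;
- for each pattern, the minimum of k and all values |S| + e(X,Y) over partitions with that pattern.

The number of types is bounded by a computable function of k and w. A type can be computed with O(n²) minimum-cut computations per pattern.

In a solution, replace the i-piece by another of the same type. By (2) and the first two records, the result is a subdigraph of T without parallel arcs. By (1) and the third record, it is k-connected.

For each i we store at most one piece of each type, starting with the empty 0-piece. To pass from i to i + 1, extend each stored piece in all ways that give an (i+1)-piece: add v_{i+1}, attach some stubs to it, and create new stubs at it. For each resulting type, keep a piece with the fewest arcs.

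By induction and the replacement property, for every i some minimum solution restricts to a stored piece. At i = n, output the smallest stored piece that has no stubs and is k-connected. ∎

Now let T be k-connected. The case k = 1 is Camion's theorem, so assume k ≥ 2. Apply Theorem B with p = 2^r.

If it returns a triple, we greedily extract an ordered r-triple. This is possible because every semicomplete digraph on 2^r vertices contains a transitive tournament on r vertices. Delete the vertex v given by Theorem 4. By Theorems A and 4, T − v is k-connected and has the same minimum excess as T.

Repeat until Theorem B returns an ordering, and solve the remaining instance by Lemma 12. Then restore the deleted vertices in reverse order, converting the solution by Theorem 4 each time. There are at most n rounds. ∎

## 6. Proof of Theorem 2

This section and the next use the following count. For vertex sets P, Q of a tournament T, put

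$$\tau(P,Q)=k|P|+k|Q|-e_T(P,Q).$$

If a spanning subdigraph D has all in- and out-degrees at least k, then

$$|E(D)|=\sum_{P}d_D^++\sum_{Q}d_D^--e_D(P,Q)+e_D(\overline P,\overline Q)\ \ge\ \tau(P,Q)+e_D(\overline P,\overline Q). \tag{3}$$

Such a D has exactly τ(P,Q) arcs if and only if

> **(∗)** its out-degrees on P and in-degrees on Q equal k, it contains every arc of T from P to Q, and it has no arc from the complement of P to the complement of Q.

The problem in Theorem 2 is clearly in NP. Take an instance (G, X, Y, X₀) of Theorem C. We may assume that X₀ ≠ ∅ and that some matching saturates X₀.

Add to G a set X₁ of |Y| − |X₀| new vertices, each adjacent to all of Y. Put W = X ∪ X₁ and W′ = X₀ ∪ X₁. The instance is positive if and only if there are a perfect matching M between Y and W′ and a matching M′ between Y and X that saturates X, with M ∩ M′ = ∅.

Let d(w) = 2 for w ∈ X₀ and d(w) = 1 for all other w ∈ W. Put ℓ = |W| ≥ |Y| and k = 31ℓ + 1.

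### The tournament

Let Z be the tournament on the residues modulo 32ℓ + 1 in which i dominates i + 1, …, i + 16ℓ. Partition it into L = {1, …, ℓ}, R = {ℓ+1, …, 2ℓ} and the remaining set S. Then L ⇒ R and |S| = k − ℓ. Put

$$K=Z\cup Y\cup W,\qquad I=S\cup Y\cup(W\setminus W'),\qquad O=S\cup W.$$

Note that |I| = |O| = k. Take two new sets A and B of size 4k², and define a tournament T on A ∪ K ∪ B as follows.

1. T[A] and T[B] contain spanning k-th powers of directed cycles, denoted A₀ and B₀. These are k-regular and k-strong. Fix k disjoint arcs a_i a′_i in A₀ and k disjoint arcs b′_i b_i in B₀.
2. B ⇒ K ⇒ A and B ⇒ A, except for a perfect matching from {a₁, …, a_k} to I and a perfect matching from O to {b₁, …, b_k}.
3. T[Y] and T[W] are transitive. For y ∈ Y and w ∈ W, yw is an arc exactly when it is an edge of G.
4. The out-neighbours in Z of each y ∈ Y lie in S ∪ R. They are chosen so that y has exactly k − 2 out-neighbours in Y ∪ Z.
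5. The in-neighbours in Z of each w ∈ W lie in S ∪ L. They are chosen so that w has exactly k − d(w) in-neighbours in Z ∪ W ∪ A.

The last two choices are possible because |S ∪ R| = |S ∪ L| = k. Each y ∈ Y has at least 30ℓ out-neighbours in Z, and each w ∈ W has at least 30ℓ in-neighbours in Z. Set

$$P=A\cup K,\qquad Q=B\cup Z\cup Y,\qquad \tau=\tau(P,Q).$$

### From matchings to a k-strong subdigraph

Let M be a perfect matching between Y and W′; one exists by our assumption. Let M′ be any matching between Y and X that is disjoint from M, possibly empty.

Build D from A₀ and B₀ without their fixed arcs, the two matchings in item 2, and all arcs of T[K] except the arcs from Y to W outside M ∪ M′. At this point all in- and out-degrees in K are at most k. Out-degrees on Z ∪ W and in-degrees on Z ∪ Y are at most 18ℓ + 1.

Raise all in- and out-degrees in K to k by adding arcs from K to A with distinct heads, and arcs from B to K with distinct tails. There is room since |K| ≤ 2k. Choose these arcs to include b′_i z_i and z_i a′_i for distinct z₁, …, z_k ∈ Z. Each vertex of Z ∪ W now has at least 13ℓ out-neighbours in A, and these sets are disjoint. The same holds for the in-neighbours in B of the vertices of Z ∪ Y.

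**Claim.** D is k-strong.

Each x ∈ A has paths in D[A] to a₁, …, a_k that share only x. If x is not one of the a_i, take a fan in A₀ from x to these vertices. If, say, x = a₁, take a fan to {a′₁, a₂, …, a_k} and replace the path to a′₁ by the trivial path. Similarly, there are fans in D[A] from the a′_i to x. Each vertex of B has fans in D[B] to the b′_i and from the b_i.

The matching M and the single vertices of I ∩ O form k disjoint paths from I to O. The paths b′_i z_i a′_i are also disjoint. So any vertex of A and any vertex of B are joined by k internally disjoint paths in each direction.

Let F be a set of fewer than k vertices. Then (A ∪ B)∖F lies in one strong component of D − F. Suppose the set U of vertices of D − F that cannot reach this component is nonempty. All out-neighbours of U lie in U ∪ F. Since 3·13ℓ ≥ k, at most two vertices of U lie in Z ∪ W.

Every vertex of U has an out-neighbour in U, so D[U] has a cycle. This cycle has length at least three and is not contained in the transitive set Y. Hence U meets both Y and Z ∪ W. This gives

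$$|F|\ge|F\cap Z|+|F\cap A|\ge(30\ell-2)+13\ell\ge k,$$

a contradiction. The reversed argument, with Y and W exchanged, shows that the component reaches every vertex. This proves the claim.

Taking M′ = ∅ shows that T is always k-strong. If M′ saturates X, then no arc from B to W is added. In that case D satisfies (∗) and has τ arcs.

### From a subdigraph to matchings

Let D be a k-strong spanning subdigraph of T with at most τ arcs. By (3), it satisfies (∗). So each y ∈ Y sends at most two arcs to W, by item 4. Each w ∈ W receives at least d(w) arcs from Y, by item 5.

By Menger's theorem, D has k disjoint paths from A to B with interiors in K. The second vertex of each lies in I, and the penultimate vertex lies in O. Since |I| = k, every vertex of I is the second vertex of one of these paths.

Consider the path whose second vertex is y ∈ Y. Its later vertices avoid I, so its later interior vertices lie in L ∪ R ∪ W′. There is no arc from y to L ∪ B, and no arc from R to L ∪ W ∪ B. So the vertex after y lies in W′. Thus D contains a perfect matching M from Y to W′.

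Outside M, each vertex of X receives at least one more arc from Y, and each vertex of Y sends at most one more arc to W. These arcs contain a matching M′ that saturates X. The instance is therefore positive. ∎

## 7. Proof of Theorem 3

Let k ≥ 5. Take strong tournaments L and R with |L|, |R| ≥ 3 and |L| + |R| = k + 1. Let A and B be copies of the k-th power of a directed (2k+1)-cycle, which is a k-regular, k-arc-strong tournament. Add two vertices x and y, so that n = 5k + 5.

Put X = A ∪ R ∪ {x} and Y = B ∪ L ∪ {y}. Inside these sets, orient

$$A\Rightarrow x\Rightarrow R\Rightarrow A,\qquad B\Rightarrow L\Rightarrow y\Rightarrow B.$$

Orient all pairs between X and Y from Y to X, with exactly k exceptions:

- the arc xy;
- |L| − 1 arcs from x to B;
- |R| − 1 arcs from A to y.

Call this tournament T.

**T is k-arc-strong.** Each exceptional arc extends to a path from A to B, using A ⇒ x and y ⇒ B. These k paths can be chosen arc-disjoint. Also B ⇒ A. So A ∪ B lies in one strong component after any k − 1 arcs are deleted.

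Every other vertex has k arc-disjoint paths to A ∪ B and k from A ∪ B. For L ∪ R this follows from B ⇒ L ∪ R ⇒ A. The vertex x is dominated by A, and it has |R| paths through R to A and |L| − 1 arcs to B. The vertex y is symmetric.

**A lower bound on β_k.** Take P = A ∪ L ∪ R and Q = B ∪ L ∪ R. The only arcs from P to Q are those inside L ∪ R, so

$$\tau(P,Q)=k(n+k-1)-\binom{k+1}2=kn+\frac{k(k-3)}2 .$$

Only k arcs leave X. Hence every k-arc-strong spanning subdigraph contains xy. Since x ∉ P and y ∉ Q, inequality (3) gives β_k(T) ≥ τ(P,Q) + 1.

**The value of α_k.** We construct a subdigraph with all degrees at least k that satisfies (∗). Start with T[A], T[B], T[L ∪ R], all arcs from x to R, all arcs from L to y, and the exceptional arcs other than xy. Then d⁺(x) = d⁻(y) = k.

Add k arcs from A to x, with tails different from those of the arcs from A to y. Now k + |R| − 1 vertices of A have out-degree k + 1. From each of them, delete its out-arc on a fixed Hamilton cycle of A. This leaves k + |R| − 1 distinct vertices of A with in-degree k − 1. Do the symmetric operation at y and B.

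Since R is strong, its vertices have in-degree at most |R| − 2 within R. Their total in-degree is therefore at most |L| + 1 + |R| − 2 = k. Similarly, vertices of L have out-degree at most k. The other degrees in L ∪ R are clearly at most k.

Raise all in- and out-degrees in L ∪ R to k by adding arcs to A and arcs from B. The number of arcs added to A is

$$k(k+1)-\binom{k+1}2-|L|\ \ge\ 2k-|L|\ =\ k+|R|-1.$$

So they can be chosen to cover all vertices of A with in-degree k − 1. Symmetrically, the arcs from B can cover all vertices of B with out-degree k − 1.

The resulting subdigraph has all degrees at least k and satisfies (∗). Therefore

$$\alpha_k(T)=kn+\frac{k(k-3)}2<\beta_k(T).\qquad∎$$

For k = 5, the tournaments L and R are directed triangles, T has 30 vertices, α₅(T) = 155 and β₅(T) ≥ 156.
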